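\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{flat}{\bigskipamount}{\bigskipamount}{}{\parindent}{\bfseries}{:}{ }{}
\theoremstyle{flat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\pf}{{\bf Proof:} }
\newcommand{\done}{\ \rule{4pt}{4pt}\bigskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
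\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\Large\bf Fundamental groups and Poisson deformations\\[1mm]
of Coulomb branches}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
Let $M$ be the Coulomb branch of a connected reductive group $G$ and a
representation $N$. We compute the fundamental group of the smooth
locus of $M$. It is an explicit extension of a quotient of the Weyl
group by a quotient of the weight lattice. When $M$ is conical, we find
its Namikawa Weyl group and the base of its universal Poisson
deformation. The mass parameters give all Poisson deformations if and
only if $G$ has no direct factor $SO(2l+1)$ and the non-zero weights of
each non-trivial irreducible summand of $N$ form one Weyl orbit of
primitive vectors.
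\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Coulomb branches in symplectic geometry and
representation theory}

To a connected complex reductive group $G$ and a finite-dimensional
representation $N$, Braverman, Finkelberg and Nakajima \cite{BFN}
attach an affine Poisson variety $M=M(G,N)$, called {\bf the Coulomb
branch}. Its singularities are symplectic. This was proved by Weekes
\cite{Weekes} for quivers without loops and multiple edges, and by
Bellamy \cite{Bellamy} in general.

\begin{example}
Affine hypertoric varieties are Coulomb branches of tori. Kleinian
singularities of type $D$ are Coulomb branches of $SL(2)$. Transversal
slices in affine Grassmannians of type $ADE$ are Coulomb branches of
quivers (\cite{BFN}, \cite{BFN2}).
\end{example}

This paper is about two invariants of a symplectic singularity $X$. The
first is the group $\pi_1(X^\reg)$, which is finite for conical $X$
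(\cite{Braun}). It classifies the coverings of $X$ which are unramified
in codimension 1. By a theorem of Losev \cite{LosevHC}, it also governs
the Harish-Chandra bimodules with full support over the quantizations
of $X$. Nagaoka \cite{Nagaoka} computed this group, and the universal
covering, for hypertoric varieties. For non-abelian $G$, we know of no
computation apart from the cases when $M$ has been identified with a
familiar variety, such as a quotient singularity or a nilpotent orbit
closure.

The second invariant is the space of Poisson deformations. Namikawa
(\cite{Na1}, \cite{Na2}) proved that a conical symplectic variety has a
universal Poisson deformation. Its base is a quotient $\fP/\WW$ of a
vector space by a finite reflection group, {\bf the Namikawa Weyl
group}. A Coulomb branch comes with a deformation of its own, which has
one parameter, {\bf a mass}, for each irreducible summand of $N$
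(\cite{BFN}, 3(viii)). Symplectic duality (\cite{BLPW},
\cite{Kamnitzer}) matches $\fP$ with the Cartan algebra of symmetries
of the Higgs branch, which suggests that the masses give all
deformations. In rank one this is sometimes true and sometimes false,
and one is led to ask for which $(G,N)$ it holds. The same condition
appears in \cite{ACET}, as a hypothesis under which the quantized
Coulomb branch is a universal quantization.

\subsection{Coverings and deformations of Coulomb branches}

We compute the first invariant for all Coulomb branches, and the second
for all conical ones. Let $\Lambda$ be the character lattice of a
maximal torus of $G$, and $W$ the Weyl group. The kernel $H$ of a root,
or of a non-zero weight of $N$, is called {\bf a wall}. Counting the
weights which vanish on $H$, we obtain a vector $\nu_H\in\Lambda$. The
same count selects a set of roots, those with too few weights
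proportional to them (Definition \ref{types}).

\begin{theorem}\label{introA}
For any $G$ and $N$, there is an exact sequence
\[
1\longrightarrow \Lambda/\Lambda_0\longrightarrow \pi_1(M^\reg)
\longrightarrow W/W_0\longrightarrow 1,
\]
where $\Lambda_0$ is generated by the vectors $\nu_H$, and $W_0$ by the
reflections in the selected roots.
\end{theorem}

\pf See Theorem \ref{mainA}, which also determines the extension. \done

For $0\neq\psi\in\Lambda$, let $\dv(\psi)$ be the largest integer
dividing $\psi$ in $\Lambda$. Let $o(G)$ be the number of $W$-orbits of
coroots which are divisible by 2 in the cocharacter lattice. This is
the number of direct factors of $G$ isomorphic to some $SO(2l+1)$,
$l\geq 1$.

\begin{theorem}\label{introB}
Assume that $M$ is conical (Definition \ref{conical}). Then
\[
\dim\fP=\sum_{\psi\neq 0\ \text{dominant}}\dv(\psi)\dim N_\psi
\;+\;o(G)\;-\;\dim Z(G).
\]
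The space of masses maps onto $\fP/\WW$ if and only if $o(G)=0$ and the
non-zero weights of each non-trivial irreducible summand of $N$ form a
single $W$-orbit of primitive vectors.
\end{theorem}

\pf See Theorems \ref{mainB} and \ref{mainC}. The first of them gives
the group $\WW$ as well. \done

Both theorems are deduced from the structure of $M$ over the general
points of the walls. Reduction to these points is a basic technique of
\cite{BFN}, where the surfaces which occur there are also found
(Lemma 6.9). Local descriptions of this kind are developed in
\cite{Weekes} and \cite{Webster}, and applied to symplectic leaves in
\cite{Leaves}. What we add is the way the local pieces fit together:
the classes of small loops around the boundary divisors, the monodromy
along the leaves, and the periods of the symplectic form.

\begin{question}
When the masses do not give all deformations, do the remaining
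parameters correspond to symmetries of the Higgs branch which are not
visible on $N\oplus N^*$?
\end{question}

\subsection{Contents}

\begin{itemize}
\item Section \ref{sec2} recalls the properties of Coulomb branches
that we need, and describes $M$ over a general point of each wall.

\item Section \ref{sec3} contains the precise statements and some
examples, including all quivers without loops.

\item In Section \ref{sec4} we compute the fundamental group, and deduce
an obstruction to the existence of a symplectic resolution.

\item In Section \ref{sec5} we find the leaves of codimension 2 and the
rank of the class group, and compare $\fP$ with the space of masses.
\end{itemize}

\section{Coulomb branches}\label{sec2}

\subsection{Abelianization}

Let $T\subset G$ be a maximal torus, $r$ its dimension, $\ft$ its Lie
algebra, $\Lambda=X^*(T)$ and $Y=X_*(T)$. The dual torus is
$T^\vee=\Lambda\otimes\C^*$, and $t^\lambda$ denotes its character given
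by $\lambda\in Y$. An element of $\Lambda$ is both a linear function on
$\ft$ and a cocharacter of $T^\vee$; in particular,
$\pi_1(T^\vee)=\Lambda$. Weights of $N$ are always counted with
multiplicity. We write $A(G,N)=\C[M]$ and
\begin{equation}\label{rlambda}
r^\lambda=t^\lambda\prod_{\psi}\psi^{\max(0,-\psi(\lambda))},
\end{equation}
where $\psi$ runs through the non-zero weights of $N$.

\begin{theorem}\label{facts}
The Coulomb branch has the following properties.
\begin{description}
\item[(i)] $M$ is a normal irreducible affine variety of dimension $2r$,
with symplectic singularities. It has a faithfully flat map
$\varpi:M\to\ft/W$.

\item[(ii)] There is an embedding $A(G,N)\subset\C(\ft)[T^\vee]^W$ of
$\C[\ft]^W$-algebras, which is Poisson for the standard bracket on
$\ft\times T^\vee=T^*T^\vee$. For $G=T$, its image is the $\C[\ft]$-span
of the $r^\lambda$.

\item[(iii)] For $h\in\ft$, let $G_h$ and $W_h$ be its stabilizers,
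$N^h\subset N$ its kernel, and ${\cal O}$ the local ring of $\ft/W_h$ at
$h$. Then
\[
A(G,N)\otimes_{\C[\ft]^W}{\cal O}=
A(G_h,N^h)\otimes_{\C[\ft]^{W_h}}{\cal O},
\]
compatibly with the embeddings of (ii).

\item[(iv)] $A(G,N)$ is filtered by the dominant $\lambda\in Y$, with
graded pieces $\C[\ft]^{W_\lambda}$. Up to sign, a lift of
$f\in\C[\ft]^{W_\lambda}$ has the form
\[
\sum_{w\in W/W_\lambda}
w\Big(f\,r^\lambda\prod_{\alpha>0}\alpha^{-\alpha(\lambda)}\Big)
+\dots,
\]
where the omitted terms involve only $t^\mu$ with $\mu$ conjugate to a
dominant coweight smaller than $\lambda$.
\end{description}
\end{theorem}

\pf See \cite{BFN}, Sections 4--6, and \cite{Bellamy}. Statements (ii)
and (iii) are reviewed in \cite{Weekes}, Section 2. The ring $A(G,N)$ is
the equivariant homology of a space ${\cal R}$ lying over the affine
Grassmannian. The embedding is given by fixed point localization, and
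(iv) is the fixed point formula at the extremal points of a Schubert
variety. \done

Let $\ft^\circ\subset\ft$ be the complement of the walls. By (iii),
\[
M^\circ:=\varpi^{-1}(\ft^\circ/W)=(\ft^\circ\times T^\vee)/W.
\]

\begin{definition}\label{conical}
We call $M$ {\bf conical} if
$\sum_\psi|\psi(\lambda)|>2\sum_{\alpha>0}|\alpha(\lambda)|$ for all
non-zero $\lambda\in Y$. This is the usual condition (``good or ugly'')
under which the monopole grading of $A(G,N)$ is positive, with only the
constants in degree zero. The symplectic form has weight 2.
\end{definition}

\subsection{Walls and local models}

For a wall $H$, choose a generator $\chi=\chi_H$ of the group of
elements of $\Lambda$ vanishing on $H$. Put
\[
n_H=\sum|c|,
\]
the sum taken over the weights of $N$ of the form $c\chi$. If $H$ is the
kernel of a root, we write this root as $\alpha=a_H\chi$, with
$a_H\in\{1,2\}$, and denote the reflection by $s$. Otherwise we put
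$a_H=0$. In both cases, let
\[
e_H=n_H-2a_H.
\]
We call $H$ {\bf reversible} if $w\chi=-\chi$ for some $w\in W$. Then
$n_H$ is even. Every root wall is reversible.

\begin{definition}\label{types}
The {\bf type} of a wall, the vector $\nu_H$ and the integer $p_H$ are
defined by the table
\[
\begin{array}{c|l|c|c}
\text{type}&\text{condition}&\nu_H&p_H\\ \hline
\rm I& a_H=0& e_H\chi&\sum_{c<0}|c|\\
\rm II& a_H>0,\ e_H\geq 0& e_H\chi& e_H/2\\
\rm IIIa& a_H>0,\ n_H=0&\alpha&0\\
\rm IIIb& a_H=2,\ n_H=2&\chi&0
\end{array}
\]
The last two rows, called type III, cover all walls with $e_H<0$. We
denote by $\Lambda_0\subset\Lambda$ the subgroup generated by all
$\nu_H$, and by $W_0\subset W$ the normal subgroup generated by the
reflections in the walls of type III.
\end{definition}

Fix a wall $H$, and drop it from the notation $n,a,e,p$. Let $\ft_H$ be
the complement of the other walls in $\ft$. For $h\in H\cap\ft_H$, put
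$W_H=W_h$ and $M_H=M(G_h,N^h)$. The map $\ft_H/W_H\to\ft/W$ is \'etale,
and by Theorem \ref{facts} (iii) the pullback of $M$ along this map is
the part of $M_H$ over $\ft_H/W_H$.

We write $z$ for $\chi$ considered as a function on $\ft$. Let
$Y'=\ker\chi\subset Y$ and $T'=\Spec\C[Y']$, and choose $\lambda_0\in Y$
with $\chi(\lambda_0)=1$. For a wall of type I or II, put
\[
x=z^{p}t^{\lambda_0},\qquad y=z^{e-p}t^{-\lambda_0},\qquad
B=\C[\ft\times T'][x,y].
\]
Then
\[
X_H:=\Spec B\cong\{xy=z^e\}\times\C^{r-1}\times T'.
\]
For a wall of type III, put $u=t^{\alpha^\vee}$, and let $S\subset T^\vee$
be the subgroup $\{u=1\}$ in type IIIa, and $\{u^2=1\}$ in type IIIb. It
is fixed pointwise by $s$.

\begin{proposition}\label{local}
In type I, we have $M_H=X_H$. In type II, we have $M_H=X_H/s$. In type
III, the variety $M_H$ is smooth, and the components of the preimage of
$H$ correspond to the components of $S$. For $\tau\in S$, the map
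$h\mapsto(h,\tau)$ defines a section $\ft/s\to M_H$, which meets the
component corresponding to $\tau$.
\end{proposition}

\pf Type I is Theorem \ref{facts} (ii).

Let $H$ be a root wall. The connected center $Z$ of $G_h$ acts trivially
on $N^h$, hence on the space ${\cal R}$ for $(G_h,N^h)$. The equivariant
homology and the localization map are therefore obtained, by extension
of scalars, from those for $G_h/Z$. The latter map is homogeneous and
has coefficients in $\C[z^{\pm1}]$. Apply Theorem \ref{facts} (iv) with
$f=1$ and $f=z$. We find that $\C[M_H]$ has a basis over $\C[\ft]^s$
which consists of the $t^\lambda$ with $\lambda\in Y'$, and of
$s$-invariant elements
\begin{equation}\label{basis}
z^{\,j+e\chi(\lambda)/2}\,P_{\lambda,j},\qquad
\chi(\lambda)>0,\quad j=0,1.
\end{equation}
Here $P_{\lambda,j}=t^\lambda\pm t^{s\lambda}+\dots$ has constant
coefficients, and its other terms are $t^\mu$ with
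$\mu\in\lambda+\Z\alpha^\vee$ strictly between $\lambda$ and $s\lambda$.

In type II, the ring $B$ is the $\C[\ft]$-span of the elements
$z^{e|\chi(\mu)|/2}t^\mu$. As $e\geq0$, the elements \eqref{basis} lie
in $B^s$. They and the $t^\lambda$, $\lambda\in Y'$, span $B^s$: one
removes the terms with largest $|\chi(\mu)|$, using
$\C[\ft]=\C[\ft]^s\oplus z\C[\ft]^s$, and argues by induction.

In type IIIa, the representation $N^h$ is trivial. By \cite{BFM} (see
also \cite{BFN}, 3(x)), $M_H$ is then the quotient by $s$ of the smooth
variety
\[
\{z\omega=u-1\}\subset\ft\times T^\vee\times\C_\omega .
\]
We have $s(\omega)=u^{-1}\omega$. Thus the fixed locus of $s$ is the
divisor $\{z=0\}=H\times S\times\C$, and the quotient is smooth. The
sections are given by $\omega=0$.

In type IIIb, we have $Y=\Z\alpha^\vee\oplus Y'$. For
$\lambda=\alpha^\vee$, the elements \eqref{basis} are
$\eta=(u-u^{-1})/z$ and, up to an additive constant, $\xi=u+u^{-1}$. The
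products $t^\mu\eta^l$ and $t^\mu\xi\eta^{l-1}$, with $\mu\in Y'$, have
the same leading terms as \eqref{basis}. Hence, with $\delta=z^2$,
\[
M_H=\{\xi^2-\delta\eta^2=4\}\times\C^{r-1}\times T'.
\]
This variety is smooth, and has two components $\xi=\pm2$ over
$\delta=0$. The sections are given by $\xi=\pm 2$, $\eta=0$. \done

In type II, the reflection acts on $X_H$ by
\begin{equation}\label{action}
s(z)=-z,\qquad s(x)=vy,\qquad s(y)=v^{-1}x,
\end{equation}
where $v=(-1)^{e/2}t^{\lambda_0+s\lambda_0}$ is a unit on $T'$. It fixes
no divisor pointwise. Indeed, for $e>0$ it exchanges the two components
of $\{z=0\}$, and for $e=0$ it acts non-trivially on the irreducible
divisor $\{z=0\}=H\times T^\vee$.

\section{Walls and reflections}\label{sec3}

\subsection{The statement of the main results}

Put $\Br=\pi_1(\ft^\circ/W)$ and $\Br_0=\pi_1(\ft^\circ/W_0)$. Then
$\Br/\Br_0=W/W_0$. By Chevalley's theorem, $\ft/W_0$ is an affine space.
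Therefore $\Br_0$ is normally generated by the meridians $\sigma_H$ of
the images of the walls, and its abelianization is free, with one
generator $\sigma_H$ for each $W_0$-orbit of walls. (By a {\bf meridian}
we mean the boundary of a small disk transversal to a divisor.)

The group $W_0$ acts trivially on $\Lambda/\Lambda_0$, because
$\Lambda_0$ contains the roots of type III. The class of $p_H\chi_H$ in
$\Lambda/\Lambda_0$ does not depend on the sign of $\chi_H$. We obtain a
homomorphism
\[
\kappa:\Br_0\longrightarrow\Lambda/\Lambda_0,\qquad
\kappa(\sigma_H)=p_H\chi_H.
\]

\begin{theorem}\label{mainA}
For any $G$ and $N$, the group $\pi_1(M^\reg)$ is the extension of
$W/W_0$ by $\Lambda/\Lambda_0$ induced from
\[
1\longrightarrow\Br_0\longrightarrow\Br\longrightarrow W/W_0
\longrightarrow 1
\]
by $\kappa$. That is, it is the quotient of
$(\Lambda/\Lambda_0)\rtimes\Br$ by the relations $\gamma=\kappa(\gamma)$,
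$\gamma\in\Br_0$.
\end{theorem}

We call a root wall {\bf split} if $a_H=2$ or $\alpha^\vee\in2Y$. This
means that $\lambda_0$ can be chosen with $s\lambda_0=-\lambda_0$. Below,
$W(R)$ is the Weyl group of a root system $R$. We use the conventions
$B_1=A_1$ and $D_3=A_3$; the symbol $D_2$ stands for two points of type
$A_1$, and $A_0$ for a smooth point.

\begin{theorem}\label{mainB}
Let $M$ be conical. Every symplectic leaf of codimension 2 dominates the
image of a wall in $\ft/W$, and $\WW$ is a product of groups $\WW_H$, one
for each $W$-orbit of walls. With $m=e_H/2+2$, the transversal
singularities and these groups are as follows.
\[
\begin{array}{l|c|c}
\text{wall}&\text{singularity}&\WW_H\\ \hline
\text{I, not reversible}&A_{n_H-1}&W(A_{n_H-1})\\
\text{I, reversible}&A_{n_H-1}&W(B_{n_H/2})\\
\text{II, split}&D_m&W(D_m)\\
\text{II, not split}&D_m&W(B_{m-1})\\
\text{III}&\text{none}&1
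\end{array}
\]
Moreover,
\begin{equation}\label{dimP}
\dim\fP=\sum_{\psi\neq 0\ \text{dominant}}\dv(\psi)\dim N_\psi
+o(G)-\dim Z(G).
\end{equation}
\end{theorem}

Trivial summands of $N$ do not affect $M$, so let
$N=V_1\oplus\dots\oplus V_k$ with $V_j$ irreducible and non-trivial.
Equivariance for the torus $(\C^*)^k$ which scales the summands gives a
graded Poisson deformation $M_\mu$, $\mu\in\C^k$, of $M$. This is {\bf
the mass deformation}. In \eqref{rlambda}, each weight $\psi$ of $V_j$
gets replaced by $\psi+\mu_j$. The center $\fz=\ft^W$ acts on each $V_j$
by a scalar, which gives a map $\fz\to\C^k$. It is injective when $M$ is
conical. Shifting $\mu$ by an element of $\fz$ amounts to a translation
of $\ft$, so the family is pulled back from $\ff=\C^k/\fz$. By
universality, it defines a $\C^*$-equivariant map
\[
c:\ff\longrightarrow\fP/\WW.
\]

\begin{theorem}\label{mainC}
Let $M$ be conical. Then $c$ is finite. It is surjective if and only if
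$o(G)=0$ and the non-zero weights of each $V_j$ form a single $W$-orbit
of primitive vectors.
\end{theorem}

Theorem \ref{mainA} is proved in Section \ref{sec4}, and the other two
in Section \ref{sec5}.

\subsection{Kleinian singularities and quivers}

\begin{example}
Let $G=SL(2)$ and $N=(\C^2)^{f}$, $f\geq3$. There is one wall, of type
II, with $e_H=2f-4$. The group $\Br$ has one generator $\sigma$, and
$\sigma_H=\sigma^2$. Theorem \ref{mainA} gives
\[
\pi_1(M^\reg)=\langle\chi,\sigma\ |\ \chi^{2f-4}=1,\
\sigma\chi\sigma^{-1}=\chi^{-1},\ \sigma^2=\chi^{f-2}\rangle .
\]
This is the binary dihedral group, as it should be for the singularity
$D_f$. The $f$ masses give all deformations. For $G=SO(3)$ and
$N=(\C^3)^f$, $f\geq 2$, the singularity is $D_{f+1}$, and one parameter
is missing.
\end{example}

\begin{example}
Let $G=G_2$, and let $N$ be the sum of $f\geq4$ copies of the
7-dimensional representation. The long roots have type IIIa, and the
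short ones have type II, with $e_H=2f-2$. Thus $W/W_0=\Z/2$ acts by $-1$
on $\Lambda/\Lambda_0=\Z/\gcd(3,f-1)$. The fundamental group is $S_3$ if
$f\equiv1\pmod 3$, and $\Z/2$ otherwise. The Namikawa Weyl group is
$W(B_f)$.
\end{example}

Consider a quiver with vertex set $I$, dimensions $v_i>0$ and framings
$w_i\geq0$. Let $a_{ij}$ be the number of edges joining two different
vertices $i$ and $j$. As usual, $G=\prod GL(v_i)$, and $N$ is the space
of framed representations.

\begin{corollary}
If the quiver has no loops, then
\[
\pi_1(M^\reg)=\Z^I\big/\big\langle\, w_i\epsilon_i,\
a_{ij}(\epsilon_i-\epsilon_j)\,\big\rangle,
\]
where $\epsilon_i$ is the standard basis. For any quiver, with or
without loops, the map $c$ is surjective whenever $M$ is conical.
\end{corollary}

\pf Without loops, all root walls have type IIIa. Hence $W_0=W$, and the
quotient of $\Lambda$ by the roots is $\Z^I$. The other walls have type
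I, with $n_H=w_i$ or $n_H=a_{ij}$. The second assertion holds because
$o(G)=0$ and the fundamental, bifundamental and adjoint summands satisfy
the condition of Theorem \ref{mainC}. \done

By \cite{BFN2}, Theorem 3.10, this applies to the slices
$\overline{\cal W}{}^\lambda_\mu$ in an affine Grassmannian of type
$ADE$. Write $\lambda=\sum w_i\omega_i$ in terms of the fundamental
coweights. The smooth locus of the slice has fundamental group
\[
\bigoplus_C\ \Z/\gcd(w_i:i\in C),
\]
where $C$ runs through the connected components of the support of
$\lambda-\mu$ in the Dynkin diagram.

\section{Fundamental groups of Coulomb branches}\label{sec4}

In this section $M$ is arbitrary, except in Corollary \ref{resolution}.
We use two standard facts about a connected complex manifold. Removing a
subvariety of codimension $\geq2$ does not change its fundamental group.
This group is the quotient of the fundamental group of the complement of
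a divisor by the normal subgroup generated by the meridians.

\subsection{A covering attached to a reflection subgroup}

A reflection lies in $W_0$ only if its wall has type III. Indeed, the
Coxeter presentation shows that $W$ has a character equal to $1$ on the
reflections of type III and to $-1$ on the others.

Let $M_0$ be the normalization of $M$ in the covering
\[
M_0^\circ:=(\ft^\circ\times T^\vee)/W_0\longrightarrow M^\circ .
\]
It maps to $\ft/W_0$ with fibers of dimension $r$. Therefore each
divisor in $M_0\setminus M_0^\circ$ dominates the image of a wall.

For a wall of type III, put $X_H=M_H$. Then, for every wall, the
pullback of $M_0$ along the \'etale map
\[
\ft_H/(W_H\cap W_0)\longrightarrow\ft/W_0
\]
is the part of $X_H$ lying over $\ft_H/(W_H\cap W_0)$. To see this, note
that both varieties are normal and finite over the corresponding part of
$M_H$, and that they agree over $\ft^\circ$. These parts of the $X_H$
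serve as \'etale charts for $M_0$. They cover the general points of all
boundary divisors.

\begin{lemma}\label{cover}
The map $M_0\to M$ is an \'etale Galois covering over $M^\reg$, with
group $W/W_0$.
\end{lemma}

\pf In types I and III, we have $X_H=M_H$. In type II, the map
$X_H\to M_H$ is the quotient by an involution without fixed divisors
(see \eqref{action}). Hence $M_0\to M$ is unramified in codimension 1.
By purity of the branch locus, it is \'etale over $M^\reg$. \done

\subsection{The fundamental group of the covering}

Let $U_0\subset M_0$ be the preimage of $M^\reg$. It is smooth and
connected, and its complement has codimension $\geq2$. The fibration
$M_0^\circ\to\ft^\circ/W_0$ has the section $h\mapsto(h,1)$. This gives
\[
\pi_1(M_0^\circ)=\Lambda\rtimes\Br_0,\qquad
H_1(M_0^\circ,\Z)=\Lambda_{W_0}\oplus\bigoplus\Z\sigma_H,
\]
where $\Lambda_{W_0}$ denotes the coinvariants, and the sum is over the
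$W_0$-orbits of walls.

\begin{lemma}\label{meridians}
A meridian of any divisor of $M_0$ over $H$ projects to a conjugate of
$\sigma_H$ in $\Br_0$. The homology classes of these meridians are
\[
\begin{array}{ll}
\sigma_H-p_H\chi\quad\text{and}\quad\sigma_H-p_H\chi+\nu_H
&\text{in types I and II},\\[1mm]
\sigma_H+l\nu_H,\quad l\in\Z,&\text{in type III}.
\end{array}
\]
\end{lemma}

\pf We compute in the chart $X_H$. Consider types I and II, with $e>0$.
The divisors are $\{y=z=0\}$ and $\{x=z=0\}$. A disk transversal to the
first one is obtained by fixing $x=1$ and the coordinates in
$\C^{r-1}\times T'$, and letting $z$ vary. Along it
$t^{\lambda_0}=z^{-p}$, so its boundary has class $\sigma_H-p\chi$. For
the second divisor we fix $y=1$. Then $t^{\lambda_0}=z^{e-p}$, and the
class is $\sigma_H+(e-p)\chi$. If $e=0$, there is only the divisor
$H\times T^\vee$, its meridian is $\sigma_H$, and $p\chi=\nu_H=0$.

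In type III, a meridian is the image of $\sigma_H$ under one of the
sections of Proposition \ref{local}. Each component of $S$ contains a
point $\tau=\exp(2\pi\sqrt{-1}\,\zeta)$ with $\zeta\in\Lambda\otimes\R$.
Join $1$ to $\tau$ by the path $\exp(2\pi\sqrt{-1}\,\vartheta\zeta)$,
$0\leq\vartheta\leq1$. The meridian, based by means of this path, lifts
to a path in $\ft^\circ\times T^\vee$. Its first component makes a
half-turn around $H$. Its second component follows the chosen path to
$\tau=s\tau$, and returns along the image of this path under $s$. The
class is therefore
\[
\sigma_H+(\zeta-s\zeta)=\sigma_H+\langle\zeta,\alpha^\vee\rangle\alpha .
\]
The condition $\tau\in S$ says that $\langle\zeta,\alpha^\vee\rangle$
lies in $\Z$ in type IIIa, and in $\frac12\Z$ in type IIIb. In both cases
$\langle\zeta,\alpha^\vee\rangle\alpha$ runs through $\Z\nu_H$. \done

We can now prove Theorem \ref{mainA}. The group $\pi_1(U_0)$ is the
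quotient of $\Lambda\rtimes\Br_0$ by the meridians. The image of
$\Lambda$ in it is normal. By Lemma \ref{meridians}, the quotient by this
image is the quotient of $\Br_0$ by all $\sigma_H$, which is trivial.
Hence $\pi_1(U_0)$ is abelian, and equals $H_1(U_0,\Z)$.

The latter group is the quotient of $H_1(M_0^\circ,\Z)$ by the classes
listed in Lemma \ref{meridians}, for one wall in each $W_0$-orbit. For
each such wall, one relation eliminates the free generator $\sigma_H$,
expressing it as $p_H\chi_H$. The other relations say that $\nu_H=0$.
Since $W_0$ acts trivially on $\Lambda/\Lambda_0$, we obtain
\[
\pi_1(U_0)=\Lambda/\Lambda_0 .
\]
The map from $\Lambda\rtimes\Br_0$ to this group is the projection on
$\Lambda$, and $\kappa$ on $\Br_0$.

By Lemma \ref{cover}, $\pi_1(M^\reg)$ is an extension of $W/W_0$ by
$\pi_1(U_0)$. The surjection
$\pi_1(M^\circ)=\Lambda\rtimes\Br\to\pi_1(M^\reg)$ commutes with the
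projections to $W/W_0$. Its kernel is thus the kernel of the map
$\Lambda\rtimes\Br_0\to\Lambda/\Lambda_0$ just described. This is the
assertion of Theorem \ref{mainA}. \done

Verbitsky \cite{Verbitsky} combined semismallness with simple
connectedness of the resolution to obstruct symplectic resolutions of
quotient singularities. His argument has the following consequence here.

\begin{corollary}\label{resolution}
Let $M$ be conical, and assume that it has a projective symplectic
resolution. Then $\Lambda$ is generated by the roots and by the vectors
$\psi/\dv(\psi)$, where $\psi$ runs through the non-zero weights of $N$.
\end{corollary}

\pf Let $\Lambda_1$ be the subgroup generated by these vectors. The
surjection $\Lambda\rtimes\Br\to\Lambda/\Lambda_1$ which is trivial on
$\Br$ factors through $\pi_1(M^\reg)$, by Theorem \ref{mainA}. It
defines a connected covering of $M^\reg$. If $n_H>0$, then
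$\chi_H\in\Lambda_1$, so in the chart $M_H$ this covering is pulled back
along $M_H\to T'$. By Lemma \ref{leaves} below, it is then trivial near
a general point of each leaf of codimension 2. As $M$ is locally a
product along a leaf, the covering extends to $M\setminus\Sigma$, where
$\Sigma$ is the union of the leaves of codimension $\geq4$.

A resolution $\widetilde M$ is simply connected, since $M$ is
contractible and log terminal (\cite{Takayama}). A symplectic resolution
is semismall (\cite{Kaledin}), so the preimage of $\Sigma$ has
codimension $\geq2$ in it. The pullback of our covering to the
complement of this preimage is therefore trivial, and
$\Lambda_1=\Lambda$. \done

\section{Poisson deformations of Coulomb branches}\label{sec5}

From now on, $M$ is conical. We use the following description of $\fP$
and $\WW$.

\begin{theorem}\label{namikawa}
Let $X$ be a conical symplectic variety. For each leaf $L$ of
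codimension 2, let ${\mathfrak h}_L$ and $W_L$ be the Cartan space and
the Weyl group of the transversal Kleinian singularity, on which
$\pi_1(L)$ acts by diagram automorphisms. Then $X$ has a universal
graded Poisson deformation over $\fP/\WW$, where
\[
\fP\cong(\Cl(X)\otimes\C)\oplus\bigoplus_L{\mathfrak h}_L^{\pi_1(L)},
\qquad \WW=\prod_L W_L^{\pi_1(L)} .
\]
\end{theorem}

\pf See \cite{Na1}, \cite{Na2} and \cite{LosevDef}, where the first
summand appears as $H^2(X^\reg,\C)$. For its identification with
$\Cl(X)\otimes\C$, see \cite{Na3} and \cite{LMM}, Chapter 4. \done

\subsection{Leaves of codimension 2}

\begin{lemma}\label{leaves}
Every leaf $L\subset M$ of codimension 2 dominates the image of a wall of
type I or II.
\end{lemma}

\pf The variety $M$ is smooth over $\ft^\circ/W$, and over the general
points of the walls of type III. It is enough to show that
$\dim\varpi(L)\geq r-1$. Near a point of $L$, write $M$ as a quotient of
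a symplectic manifold $V$ by a finite subgroup of $SL(2)$, with fixed
locus $L$. The induced map $f:V\to\ft/W$ has fibers of pure dimension
$r$, and those over $\ft^\circ/W$ are Lagrangian.

Every component $F$ of every fiber of $f$ is isotropic. Indeed, take a
smooth curve $C$ through $f(F)$ which meets $\ft^\circ/W$. All components
of $f^{-1}(C)$ have dimension $r+1$ and dominate $C$. Normalize one which
contains $F$. At a general point over $F$, the normalization is smooth,
and its map to $C$ is a power of a local coordinate $g$. The symplectic
form vanishes on the non-zero level sets of $g$, hence also on
$\{g=0\}$.

If $\dim\varpi(L)\leq r-2$, then the fibers of $f|_L$ have dimension
$\geq r$, and $L$ contains such a component $F$. This is impossible,
because $L$ is symplectic of dimension $2r-2$. \done

Let $\operatorname{Stab}(H)\subset W$ be the stabilizer of a wall. Over
the image of $H\cap\ft_H$, the chart $M_H$ is a Galois covering of $M$,
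with group $\operatorname{Stab}(H)/W_H$. The fundamental group of a
Zariski open part of a leaf maps onto that of the leaf. So the monodromy
can be read off from $M_H$ and the action of this group. We denote by
$d_H$ the number of divisors of $M$ over the image of $H$.

\medskip

{\bf Type I.} The transversal singularity is $xy=z^n$. The two divisors
$\{x=z=0\}$ and $\{y=z=0\}$ meet the opposite ends of the chain of
exceptional curves in its minimal resolution. An element
$w\in\operatorname{Stab}(H)$ preserves each of them if $w\chi=\chi$, and
exchanges them if $w\chi=-\chi$. If $H$ is not reversible, then $d_H=2$
and the monodromy is trivial. Otherwise $d_H=1$ and the monodromy
reverses the chain, which gives the group $W(B_{n/2})$.

\medskip

{\bf Type II.} Here $d_H=1$. By \eqref{action}, the ring $B^s$ is
generated over $\C[H\times T']$ by $\delta=z^2$, $\eta=x+vy$ and
$\xi=z(x-vy)$, with the relation
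\[
\xi^2=\delta\eta^2-4v\,\delta^{m-1},\qquad m=e/2+2 .
\]
This is a family of singularities of type $D_m$.

Suppose that $H$ is split, and take $\lambda_0$ proportional to
$\alpha^\vee$. Then $v$ is constant. The group $\operatorname{Stab}(H)$
is generated by $s$ and the stabilizer of $\alpha$, and the latter fixes
$x$, $y$ and $z$. Hence the monodromy is trivial.

Suppose that $H$ is not split. Then $\lambda_0+s\lambda_0\notin2Y'$, so
$v$ has odd winding number along some loop in $T'$. The monodromy along
this loop is $(\xi,\eta,\delta)\mapsto(-\xi,-\eta,\delta)$. It induces
the standard involution of the diagram $D_m$; for $m=2$, it exchanges
the two singular points. No other diagram automorphism occurs when
$m=4$, since the arm met by the divisor $\{\delta=0\}$ is always
preserved. We get the group $W(B_{m-1})$.

\medskip

{\bf Type III.} There is no leaf. The group $S$ has two components if
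$H$ has type IIIb, or if $\alpha^\vee\in2Y$, and it is connected
otherwise. The group $\operatorname{Stab}(H)$ acts on $S$ by group
automorphisms, so it preserves each component. Thus $d_H$ is the number
of components of $S$.

\medskip

Together with Theorem \ref{namikawa}, this establishes the table of
Theorem \ref{mainB}.

\subsection{The class group}

\begin{lemma}\label{class}
We have $\rk\Cl(M)=\sum(d_H-1)-\dim Z(G)$, where the sum is over the
$W$-orbits of walls.
\end{lemma}

\pf The group $\Cl(M^\circ)$ is torsion, because $M^\circ$ is a finite
quotient of the factorial variety $\ft^\circ\times T^\vee$. As $M$ is
conical, its units are constant. So $\rk\Cl(M)$ is the number $\sum d_H$
of boundary divisors minus the rank of $\C[M^\circ]^*/\C^*$. Up to
constants, the units of $\ft^\circ\times T^\vee$ are the monomials in the
$\chi_H$ and the $t^\lambda$. The rank of the invariant ones is the
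number of orbits of walls plus $\rk Y^W=\dim Z(G)$. \done

By Theorem \ref{namikawa} and Lemma \ref{class},
\[
\dim\fP+\dim Z(G)=\sum\,(d_H-1+\rk\WW_H).
\]
Going through the cases above, we find
\[
d_H-1+\rk\WW_H=
\begin{cases}
n_H&\text{if $H$ is not reversible},\\
n_H/2+1&\text{if $H$ is a root wall with $\alpha^\vee\in2Y$},\\
n_H/2&\text{for the other reversible walls}.
\end{cases}
\]
For instance, in type II one has $m=n_H/2$ if $a_H=2$, and $m=n_H/2+1$
if $a_H=1$.

Each $W$-orbit of non-zero weights determines one orbit of walls. If $H$
belongs to it, the orbit of weights meets $\Z\chi_H$ twice when $H$ is
reversible, and once otherwise. So the terms $n_H$ and $n_H/2$ add up to
$\sum\dv(\psi)\dim N_\psi$, taken over the non-zero dominant $\psi$. The
remaining terms add up to $o(G)$. This gives \eqref{dimP}, and completes
the proof of Theorem \ref{mainB}. \done

\subsection{Masses and periods}

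\begin{lemma}\label{periods}
Let $\mu\in\C^k$. If $M_\mu$ is isomorphic to $M$ as a Poisson variety,
then $\mu\in\fz$.
\end{lemma}

\pf The symplectic form of $M^\reg$ has positive weight, so it is exact.
Hence the form on $M_\mu^\reg$ equals $d\theta'$ for a regular 1-form
$\theta'$.

We apply Theorem \ref{facts} to the group $G\times(\C^*)^k$, of whose
Coulomb branch $M_\mu$ is a Hamiltonian reduction (\cite{BFN}, 3(vii)
and 3(viii)). Away from the root walls, the pullback of $M_\mu$ to $\ft$
is described by the elements \eqref{rlambda}, with $\psi+\mu_j$ in place
of $\psi$. Let $\ft^\circ_\mu$ be the complement of the root walls and of
the affine hyperplanes $\{\psi+\mu_j=0\}$, where $\psi$ is a non-zero
weight of $V_j$. Then $M_\mu$ contains $(\ft^\circ_\mu\times T^\vee)/W$.

Let $\theta=\sum h_i\,d\log t_i$ be the Liouville form on
$\ft\times T^\vee$, and normalize the symplectic form to be $d\theta$.
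The form $\beta=\theta-\theta'$ on $\ft^\circ_\mu\times T^\vee$ is closed
and $W$-invariant. Its periods over the loops in $T^\vee$ define a vector
$b\in\ft^W=\fz$:
\[
\frac1{2\pi\sqrt{-1}}\int_\psi\beta=\psi(b),\qquad\psi\in\Lambda .
\]

Let $\{\chi=\ell\}$, with $\chi$ primitive and $\ell\in\C$, be one of our
affine hyperplanes, and assume that it is not a root wall. Near its
general point, $M_\mu$ has a chart of type I, with $z=\chi-\ell$ and some
exponents $p$ and $e>0$. Consider the two meridians from the proof of
Lemma \ref{meridians}. They bound small disks in $M_\mu^\reg$, so the
integrals of $\theta'$ over them tend to zero with the radius. The
integrals of $\theta/2\pi\sqrt{-1}$ tend to $-p\ell$ and $(e-p)\ell$.
These are therefore the periods of $\beta/2\pi\sqrt{-1}$. The difference
of the two meridians is homologous to $e\chi$, and we conclude that
$\chi(b)=\ell$.

The root walls contain $b$ as well. Thus $\psi(b)+\mu_j=0$ for every
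non-zero weight $\psi$ of every $V_j$, which means that $\mu$ is the
image of $-b$. \done

We finish with the proof of Theorem \ref{mainC}. If $c(\mu)=0$, then
$M_\mu\cong M$, so $c^{-1}(0)=\{0\}$ by Lemma \ref{periods}. An
equivariant map of positively graded affine varieties with this property
is finite. Therefore $c$ is surjective if and only if $\dim\fP$ equals
$\dim\ff=k-\dim Z(G)$. By \eqref{dimP},
\[
\dim\fP-\dim\ff=o(G)+\sum_{j=1}^k
\Big(\sum_{\psi\neq0\ \text{dominant}}\dv(\psi)\dim(V_j)_\psi-1\Big).
\]
Each bracket is non-negative. It vanishes exactly when the highest weight
of $V_j$ is primitive and is the only non-zero dominant weight of $V_j$.
Theorem \ref{mainC} follows. \done

{\small
\begin{thebibliography}{BLPW}

\bibitem[ACET]{ACET} F. Ambrosio, G. Carnovale, F. Esposito, L. Topley,
{\em Universal filtered quantizations of nilpotent Slodowy slices},
arXiv:2005.07599.

\bibitem[Be]{Bellamy} G. Bellamy, {\em Coulomb branches have symplectic
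singularities}, arXiv:2304.09213.

\bibitem[BFM]{BFM} R. Bezrukavnikov, M. Finkelberg, I. Mirkovi\'c,
{\em Equivariant homology and $K$-theory of affine Grassmannians and Toda
lattices}, Compos. Math. 141 (2005).

\bibitem[BLPW]{BLPW} T. Braden, A. Licata, N. Proudfoot, B. Webster,
{\em Quantizations of conical symplectic resolutions II: category
${\cal O}$ and symplectic duality}, Ast\'erisque 384 (2016).

\bibitem[Br]{Braun} L. Braun, {\em The local fundamental group of a
Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).

\bibitem[BFN1]{BFN} A. Braverman, M. Finkelberg, H. Nakajima,
{\em Towards a mathematical definition of Coulomb branches of
3-dimensional ${\cal N}=4$ gauge theories, II}, Adv. Theor. Math. Phys.
22 (2018).

\bibitem[BFN2]{BFN2} A. Braverman, M. Finkelberg, H. Nakajima,
{\em Coulomb branches of $3d$ ${\cal N}=4$ quiver gauge theories and
slices in the affine Grassmannian}, arXiv:1604.03625.

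\bibitem[Kal]{Kaledin} D. Kaledin, {\em Symplectic singularities from the
Poisson point of view}, J. Reine Angew. Math. 600 (2006).

\bibitem[Kam]{Kamnitzer} J. Kamnitzer, {\em Symplectic resolutions,
symplectic duality, and Coulomb branches}, arXiv:2202.03913.

\bibitem[L1]{LosevDef} I. Losev, {\em Deformations of symplectic
singularities and orbit method for semisimple Lie algebras}, Selecta
Math. 28 (2022).

\bibitem[L2]{LosevHC} I. Losev, {\em Harish-Chandra bimodules over
quantized symplectic singularities}, Transform. Groups 26 (2021).

\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown, D. Matvieievskyi,
{\em Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.

\bibitem[Nag]{Nagaoka} T. Nagaoka, {\em The universal covers of
hypertoric varieties and Bogomolov's decomposition}, arXiv:1910.12066.

\bibitem[N1]{Na1} Y. Namikawa, {\em Poisson deformations of affine
symplectic varieties}, Duke Math. J. 156 (2011).

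\bibitem[N2]{Na2} Y. Namikawa, {\em Poisson deformations of affine
symplectic varieties, II}, Kyoto J. Math. 50 (2010).

\bibitem[N3]{Na3} Y. Namikawa, {\em Poisson deformations and birational
geometry}, J. Math. Sci. Univ. Tokyo 22 (2015).

\bibitem[SL]{Leaves} {\em Symplectic leaves of Coulomb branches},
preprint, arXiv:2612.35032.

\bibitem[T]{Takayama} S. Takayama, {\em Local simple connectedness of
resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003).

\bibitem[V]{Verbitsky} M. Verbitsky, {\em Holomorphic symplectic geometry
and orbifold singularities}, Asian J. Math. 4 (2000).

\bibitem[Web]{Webster} B. Webster, {\em On the geometry of Coulomb
branches}, arXiv:2607.15177.

\bibitem[Wee]{Weekes} A. Weekes, {\em Quiver gauge theories and
symplectic singularities}, arXiv:2005.01702.

\end{thebibliography}
}

\end{document}
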